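\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nscr}{\mathcal{N}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\ALG}{\mathrm{ALG}}

\begin{document}

\title{A simpler analysis of lonely edge deletion for the $s$-$t$-path TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traub and Vygen \cite{TraV19} proved that best-of-many Christofides with lonely edge deletion
stays within a factor $1+1/(1+4\ln\frac54)<1.5284$ of the standard LP relaxation of the
$s$-$t$-path TSP. We give a simpler proof, for the same algorithm and with the same constant.
It combines Wolsey's argument with tree doubling and ends by comparing the areas of a triangle
and a trapezoid.
\end{abstract}

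\section{Introduction}

The integrality ratio of the standard LP relaxation of the $s$-$t$-path TSP
(see \eqref{eq:lp} below) is the subject of a long line of work.
It is at least $\frac32$. The upper bound was lowered step by step
\cite{AnKS15,Seb13,Vyg16,GotV18}, until Seb\H{o} and van Zuylen \cite{SebvZ19} reached
$\frac32+\frac1{34}$ by introducing lonely edge deletion.
Traub and Vygen \cite{TraV19} then showed that this algorithm achieves the ratio
\[
\rho^* \ := \ 1+\frac{1}{1+4\ln\frac54} \ < \ 1.5284,
\]
and Zhong \cite{Zho20} obtained $1.5273$ by inserting another auxiliary function into their analysis.
Very recently, Li \cite{Li26} proved that the integrality ratio equals $\frac32$.
That proof concerns a different algorithm and is considerably longer; among other things, it needs a
strengthening of Seymour's theorem on cycle decompositions.

We give a simpler proof of the theorem of Traub and Vygen (Theorem~\ref{thm:main}).
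Apart from the tree decomposition that is needed to define the algorithm, we quote only the
two textbook facts stated below.

An instance consists of a finite metric space $(V,c)$ and two distinct vertices $s,t\in V$,
and we look for a cheapest Hamiltonian $s$-$t$-path in the complete graph $(V,E)$.
For $x,d\in\mathbb{R}^E$ and $F\subseteq E$ we write $x(F):=\sum_{e\in F}x(e)$ and
$d(x):=\sum_{e\in E}d(e)x(e)$, and $\chi^F$ is the incidence vector of $F$.
Let $a^+:=\max\{0,a\}$.
A \emph{cut} is the set $\delta(U)$ of edges with exactly one end in $U$, where
$\emptyset\ne U\subsetneq V$.
The \emph{fundamental cut} of an edge $f$ of a spanning tree $S$ is the cut between the two
components of $S\setminus\{f\}$.
We denote the set of odd-degree vertices of $(V,F)$ by $\mathrm{odd}(F)$ and call $F$ a
\emph{$T$-join} if $\mathrm{odd}(F)=T$.
The following holds for all weights $d\in\mathbb{R}^E_{\ge0}$.
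\begin{itemize}
\item[(A)] If every edge of a spanning tree has minimum weight in its fundamental cut,
then the tree is a minimum-weight spanning tree.
\item[(B)] (Edmonds and Johnson \cite{EdmJ73})
Let $T\subseteq V$ with $|T|$ even, and let $y\in\mathbb{R}^E_{\ge0}$ satisfy $y(\delta(U))\ge1$
whenever $|U\cap T|$ is odd. Then some $T$-join has weight at most $d(y)$.
\end{itemize}

\section{The algorithm of Seb\H{o} and van Zuylen}

We describe the algorithm in the form analyzed in \cite{TraV19}.
Let $x^*$ be an optimum solution to
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\ c(x) \quad\text{s.t.}\quad
x(\delta(U)) &\ge 2 && \text{for } \emptyset\ne U\subseteq V\setminus\{s,t\},\\
x(\delta(U)) &\ge 1 && \text{for } \{s\}\subseteq U\subseteq V\setminus\{t\},\\
x(\delta(v)) &= 2 && \text{for } v\in V\setminus\{s,t\},\\
x(\delta(v)) &= 1 && \text{for } v\in\{s,t\},\\
x(e) &\ge 0 && \text{for } e\in E.
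\end{aligned}
\end{equation}
Following An, Kleinberg and Shmoys \cite{AnKS15}, a cut $C$ is \emph{narrow} if its
\emph{deficit} $z_C:=2-x^*(C)$ is positive. Let $\Nscr$ be the set of narrow cuts.
By the constraints of \eqref{eq:lp}, every $C\in\Nscr$ separates $s$ from $t$ and has $z_C\le1$.
The algorithm works with the following decomposition, due to Gottschalk and Vygen \cite{GotV18}
(see also \cite{SchSTZ18}).

\begin{theorem}\label{thm:trees}
One can write $x^*=\sum_{j=1}^k p_j\chi^{S_j}$ as a convex combination of spanning trees
$S_1,\dots,S_k$ so that, for each $C\in\Nscr$, some index $r$ satisfies
$p_1+\dots+p_r=z_C$ and $|S_1\cap C|=\dots=|S_r\cap C|=1$.
\end{theorem}

Trees with $p_j=0$ would only give the algorithm more solutions to choose from,
so we assume that all $p_j$ are positive. The \emph{lonely cuts} of $S_j$ are those in
\[
\Lscr_j \ := \ \{C\in\Nscr : p_1+\dots+p_j\le z_C\}.
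\]
Thus $\Nscr=\Lscr_1\supseteq\dots\supseteq\Lscr_k$.
Each $C\in\Lscr_j$ contains exactly one edge of $S_j$, the \emph{lonely edge} of $S_j$ at $C$.
Deleting all lonely edges from $S_j$ leaves a forest $F_j$.
Let $T_j:=\mathrm{odd}(F_j)\mathbin{\triangle}\{s,t\}$.
To anticipate the cost of reconnecting the forest, the algorithm uses the modified costs
\[
c^j(e) \ := \ c(e)+2\sum_{C\in\Lscr_j:\,e\in C}c(S_j\cap C)\ -\ 2\mu_j(e),
\]
where $\mu_j(e)$ is the largest term $c(S_j\cap C)$ of the sum, or zero if the sum is empty.
Note that $c^j\ge c\ge0$.

\emph{Best-of-many Christofides with lonely edge deletion} proceeds as follows.
\begin{enumerate}
\item Find $x^*$ and any decomposition as in Theorem~\ref{thm:trees}.
\item For $j=1,\dots,k$:
\begin{enumerate}
\item let $J_j$ be a $T_j$-join that is cheapest with respect to $c^j$;
\item let $R_j\subseteq S_j\setminus F_j$ be cheapest with respect to $c$ such that
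$(V,F_j\cup J_j\cup R_j)$ is connected;
\item take the multigraph formed by $F_j$, $J_j$ and two copies of $R_j$, and shortcut an
Eulerian $s$-$t$-walk in it to a Hamiltonian $s$-$t$-path.
\end{enumerate}
\item Output the best of the $k$ paths.
\end{enumerate}
We denote the cost of the output by $\ALG$.

\section{Outline of the simpler analysis}

Let $P$ be the $s$-$t$-path in the tree $S_j$. We bound $\ALG$ in two ways.
The first is the tree doubling bound $2c(S_j)-c(P)$, which is good if $P$ is expensive.
The second is Wolsey's argument \cite{Wol80}: we raise $x^*$ until all cuts have value at
least $2$, and apply (B) to half of this vector.
Adding $\theta\chi^P$ reduces all deficits by at least $\theta$ simultaneously, and we fill what
remains with lonely edges. This is good if $P$ is cheap.

After eliminating $c(P)$ from the two bounds, one extra term per narrow cut is left.
It is a gain in the early trees, where the cut is lonely, and a loss in the later trees.
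We arrange the trees along the interval $(0,1]$ and take $\theta=\sigma/4$ at position $\sigma$.
Then the gains of a cut form a trapezoid, and its losses fit into a triangle of the same area.

Several ingredients come from earlier work.
Trading a bound that decreases with $c(P)$ against one that increases with it goes back to
Seb\H{o} \cite{Seb13}. Narrow cuts are repaired with a cheapest edge in \cite{Gao15,Vyg16},
and Li \cite{Li26} also raises all cuts to $2$.
The continuous index $\sigma$ and the weights in our final average are those of
Traub and Vygen \cite{TraV19}, and a convex combination of our two parity corrections is a vector
of the form they use. The simplification lies in the following points.
\begin{itemize}
\item Kept apart, both parity corrections are evidently feasible.
The case analysis of $T_j$-cuts disappears.
\item One fixed edge per narrow cut replaces a mixture of lonely edges that had to be tuned to the weights.
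\item The analysis in \cite{TraV19,Zho20} rests on an auxiliary function that must be guessed and
then shown to satisfy a family of integral inequalities.
Here the gains cover the losses without any weights, and hence for all decreasing weights.
The weights arise only at the end, from dividing by the coefficient of $c(S_j)$.
\item The bound on the reconnection cost, which is quoted in \cite{TraV19} and proved via a flow
problem in \cite{SebvZ19}, follows directly from (A).
\end{itemize}

\section{Two bounds for one tree}

Fix $j\in\{1,\dots,k\}$. In this section we omit the subscript $j$ from
$S_j,F_j,T_j,J_j,\Lscr_j$ and $\mu_j$.
Let $P$ be the $s$-$t$-path in $S$, and let $\ell_C:=c(S\cap C)$ for $C\in\Lscr$.

A cut that contains just one edge of a spanning tree is the fundamental cut of that edge.
Hence an edge of $S_i$ lies in at most one cut of $\Lscr_i$.
Since $\Lscr\subseteq\Lscr_i$ for $i\le j$, this implies
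\begin{equation}\label{eq:nosurcharge}
c^j(e)=c(e)\qquad\text{for all } e\in S_1\cup\dots\cup S_j.
\end{equation}

The statements of the next two lemmas are due to Seb\H{o} and van Zuylen \cite{SebvZ19}.
The first one explains the definition of $c^j$.

\begin{lemma}\label{lem:tour}
$\ALG\le c(F)+c^j(J)$.
\end{lemma}

\begin{proof}
For $e\in J$, consider the path in $S$ between the ends of $e$.
Its lonely edges are exactly those at the cuts $C\in\Lscr$ with $e\in C$.
Select all of them except for a most expensive one.
The set $R$ of all selected edges satisfies $c(J)+2c(R)\le c^j(J)$,
so it suffices to show that $(V,F\cup J\cup R)$ is connected.

Let $f\in S\setminus(F\cup R)$; then $f$ is lonely at some cut $C$.
The multigraph formed by $F$ and $J$ has odd degree exactly at $s$ and $t$, so it contains an
edge $e\in C$. As $F\cap C=\emptyset$, we have $e\in J$.
The path in $S$ between the ends of $e$ contains $f$, and all its other edges are in $F\cup R$.
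Thus $F\cup J\cup R$ connects the ends of $f$, and hence the ends of every edge of $S$.
\end{proof}

\begin{lemma}\label{lem:reconnect}
$c^j(x^*)\le c(x^*)+2\sum_{C\in\Lscr}(1-z_C)\,\ell_C$.
\end{lemma}

\begin{proof}
Regard $\mu$ as a weight function. The edges of $F$ have weight zero.
The lonely edge at $C\in\Lscr$ has weight $\ell_C$, and every edge of its fundamental cut $C$ has
weight at least $\ell_C$. By (A), $S$ is a minimum-weight spanning tree.
Since $x^*$ is a convex combination of spanning trees,
$\mu(x^*)\ge\mu(S)=\sum_{C\in\Lscr}\ell_C$.
Now insert this into $c^j(x^*)=c(x^*)+2\sum_{C\in\Lscr}(2-z_C)\,\ell_C-2\mu(x^*)$.
\end{proof}

For $C\in\Nscr$, let $e_C$ be a cheapest edge among those that are lonely at $C$ in one of the
trees $S_1,\dots,S_k$. This choice does not depend on $j$.

\begin{lemma}\label{lem:twobounds}
For $0\le\theta\le p_1+\dots+p_j$ we have
\begin{align}
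\ALG \ &\le\ 2c(S)-c(P), \label{eq:double}\\
2\,\ALG \ &\le\ 2c(S)+c(x^*)+\theta\,c(P)
-\sum_{C\in\Lscr}(z_C+\theta)\,c(e_C)
+\sum_{C\in\Nscr\setminus\Lscr}(z_C-\theta)^+\,c(e_C). \label{eq:wolsey}
\end{align}
\end{lemma}

\begin{proof}
The set $F\mathbin{\triangle}P\subseteq S$ is a $T$-join.
So Lemma~\ref{lem:tour}, the choice of $J$, and \eqref{eq:nosurcharge} yield
$\ALG\le c(F)+c(F\mathbin{\triangle}P)=2c(F\cup P)-c(P)$, which implies \eqref{eq:double}.

For \eqref{eq:wolsey}, note that $z_C\ge\theta$ for all $C\in\Lscr$, and let
\[
y \ := \ x^*+\theta\chi^P+\sum_{C\in\Lscr}(z_C-\theta)\,\chi^{S\cap C}
+\sum_{C\in\Nscr\setminus\Lscr}(z_C-\theta)^+\,\chi^{\{e_C\}}.
\]
Then $y\ge x^*$. Since $P$ meets every narrow cut $C$, we have added at least $z_C$ to it.
So $y$ has value at least $2$ on all cuts, and (B) gives $2c^j(J)\le c^j(y)$.
If $C\in\Nscr\setminus\Lscr$, then $e_C$ belongs to a tree $S_i$ with $i<j$.
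Hence \eqref{eq:nosurcharge} applies to all edges that we added to $x^*$.
Using Lemmas~\ref{lem:tour} and~\ref{lem:reconnect} and $c(F)=c(S)-\sum_{C\in\Lscr}\ell_C$, we get
\begin{align*}
2\,\ALG \ \le\ 2c(F)+c^j(y)
\ \le\ {}& 2c(S)+c(x^*)+\theta\,c(P)
+\sum_{C\in\Lscr}\bigl(-2+2(1-z_C)+(z_C-\theta)\bigr)\,\ell_C\\
&+\sum_{C\in\Nscr\setminus\Lscr}(z_C-\theta)^+\,c(e_C).
\end{align*}
The coefficient of $\ell_C$ is $-(z_C+\theta)<0$, and $\ell_C\ge c(e_C)$.
This proves \eqref{eq:wolsey}.
\end{proof}

\section{Averaging over the trees}

It remains to combine the two bounds and integrate.

\begin{theorem}[Traub and Vygen \cite{TraV19}]\label{thm:main}
Best-of-many Christofides with lonely edge deletion returns a Hamiltonian $s$-$t$-path of cost
\[
\ALG \ \le\ \Bigl(1+\frac{1}{1+4\ln\frac54}\Bigr)\,c(x^*).
\]
\end{theorem}

\begin{proof}
For $\sigma\in(0,1]$, let $j(\sigma)$ be the smallest $j$ with $p_1+\dots+p_j\ge\sigma$.
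Then $\int_0^1c(S_{j(\sigma)})\,\mathrm{d}\sigma=c(x^*)$.
Every $z_C$ is a partial sum of the $p_j$, so $C\in\Lscr_{j(\sigma)}$ if and only if $\sigma\le z_C$.
Apply Lemma~\ref{lem:twobounds} with $j=j(\sigma)$ and $\theta=\frac\sigma4$,
and add $\theta$ times \eqref{eq:double} to \eqref{eq:wolsey}.
The terms with $c(P)$ cancel, and we obtain
\[
\bigl(2+\tfrac\sigma4\bigr)\ALG \ \le\
2\bigl(1+\tfrac\sigma4\bigr)\,c(S_{j(\sigma)})+c(x^*)+\sum_{C\in\Nscr}g_C(\sigma)\,c(e_C),
\]
where
\[
g_C(\sigma):=
\begin{cases}
-\bigl(z_C+\frac\sigma4\bigr) & \text{if } 0<\sigma\le z_C,\\[1mm]
\bigl(z_C-\frac\sigma4\bigr)^+ & \text{if } \sigma>z_C.
\end{cases}
\]
Multiplying by $w(\sigma):=1/(1+\frac\sigma4)$ gives
\begin{equation}\label{eq:key}
\bigl(1+w(\sigma)\bigr)\ALG \ \le\
2c(S_{j(\sigma)})+w(\sigma)\,c(x^*)+\sum_{C\in\Nscr}w(\sigma)\,g_C(\sigma)\,c(e_C).
\end{equation}

Let $C\in\Nscr$ and $z:=z_C\le1$.
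The negative part of $g_C$ is a trapezoid over $(0,z]$ with heights $z$ and $\frac54z$.
The positive part is a triangle over $(z,4z]$ with height $\frac34z$.
Both have area $\frac98z^2$, so $\int_0^1g_C(\sigma)\,\mathrm{d}\sigma\le0$.
Moreover, $w$ is decreasing and $g_C$ changes from negative to positive at $z$.
Hence $w(\sigma)g_C(\sigma)\le w(z)g_C(\sigma)$ for all $\sigma$, and therefore
$\int_0^1w(\sigma)g_C(\sigma)\,\mathrm{d}\sigma\le0$.

Now integrate \eqref{eq:key} over $(0,1]$.
As $\int_0^1w(\sigma)\,\mathrm{d}\sigma=4\ln\frac54$, this yields
\[
\bigl(1+4\ln\tfrac54\bigr)\,\ALG \ \le\ \bigl(2+4\ln\tfrac54\bigr)\,c(x^*). \qedhere
\]
\end{proof}

In particular, the integrality ratio of \eqref{eq:lp} is at most $\rho^*<1.5284$.
The proof also shows where the number $4$ comes from.
With $\theta=a\sigma$ and $0<a\le1$, the trapezoid has area $(1+\frac a2)z^2$ and the triangle has
area $\frac{(1-a)^2}{2a}z^2$, so the trapezoid is at least as large if and only if $a\ge\frac14$.
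We have not tried to recover Zhong's slightly better constant.

\end{document}
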